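# Exactness of the Skoda complex, one generator at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Kim proved that the $q$-th Skoda complex of $p$ sections, with an arbitrary plurisubharmonic weight, is exact for $q=\lfloor p^2/4+p/2+5/4\rfloor$. We give a short proof for every $q\ge p$. It is an induction on $p$, and each step uses one cut-off function and Hörmander's estimate for scalar $(0,1)$-forms on a domain in $\mathbb C^n$.

## 1. Introduction

Let $X$ be a connected complex manifold with line bundles $L$ and $M$. Let $e^{-\psi}$ be a singular hermitian metric on $M$ with plurisubharmonic (psh) local weights. Let $g_1,\dots,g_p\in H^0(X,L)$ be sections, not all zero, and put
$$\varphi=\log\left(|g_1|^2+\dots+|g_p|^2\right).$$
The multiplier ideal sheaf $\mathcal J(W)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-W}$ is locally integrable. The *$q$-th Skoda complex* is $0\to S_p\to\dots\to S_0\to0$, where
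$$S_m=\Lambda^m\mathbb C^p\otimes\mathcal J\big((q-m)\varphi+\psi\big)\otimes\mathcal O\big((q-m)L+M\big).$$
Its differential is the Koszul map
$$\delta(e_{i_1}\wedge\dots\wedge e_{i_m})=\sum_{k=1}^m(-1)^{k-1}g_{i_k}\,e_{i_1}\wedge\dots\wedge\widehat{e_{i_k}}\wedge\dots\wedge e_{i_m}.$$

**Theorem A.** *The $q$-th Skoda complex is exact for every integer $q\ge p$.*

Kim's theorem [K, Theorem 1.1] is the case $q=\lfloor (p+1)^2/4\rfloor+1$. This number is at least $p+1$, because $(p+1)^2\ge4p$.

Kim writes the span of the $g_j$ in place of $\mathbb C^p$. That reading is also covered: passing to a basis of the span does not increase $p$ and changes $\varphi$ by a bounded function. In the excluded case where all $g_j$ are zero, the complex is zero for $q>p$.

The bound $q\ge p$ is optimal. For $g_j=z_j$ on $\mathbb C^p$, $\psi=0$ and $q<p$, the germ $1$ lies in $\mathcal J(q\varphi)_0$ but not in $(z_1,\dots,z_p)$.

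### Previous proofs

There are two known approaches.

1. **Skoda's a priori inequality.** Kim extends the method of Skoda [S] to each term of the Koszul complex. This requires a Hilbert space surjectivity criterion, the adjoint of the Koszul map, the Bochner–Kodaira inequality, and a multi-index estimate of the cross term. Ji [J1, J2] independently developed this method, with a generalization of Skoda's trace inequality. His result [J1, Corollary 5.7] gives a bound for $q$ that is linear in $p$.

2. **Resolution and vanishing.** For weights with algebraic singularities, exactness for $q\ge p$ is due to Ein and Lazarsfeld [EL], [L, Theorem 9.6.36]. They push a Koszul complex down from a log resolution. Kim [K, §3] extended this argument to arbitrary $\psi$, assuming the strong openness conjecture, which Guan and Zhou later proved [GZ1]. Vanishing theorems for higher direct images with general weights are also proved by Matsumura [Ma]. Strong openness now has short proofs, for example [C, Theorem 3.1.14]. Even so, this route needs Hironaka's theorem and the vanishing of all higher direct images on the resolution.

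### What is new

The statement of Theorem A is therefore known, by combining [K] and [GZ1]. Our contribution is the proof, which uses neither approach.

We show that exactness in all degrees follows from one statement about a single function: it can be split into two holomorphic pieces, one adapted to $(g_1,\dots,g_{p-1})$ and one divisible by $g_p$. The splitting is a Cousin problem for two open sets. Its only curvature computation is the one-line formula (2) below. No vector-valued estimate, form of higher degree, resolution, sheaf cohomology, or division or extension theorem is needed.

Sections 2–4 prove the case $q>p$, and hence Kim's theorem in full. Section 5 obtains the endpoint $q=p$ from the same cut-off lemma, without citing strong openness.

Several ingredients have precedents. Correcting a cut-off by solving a $\bar\partial$-equation is classical, as is building a Koszul complex one generator at a time. Lemma 1 is an untwisted relative of the cut-off lemma of Guan and Zhou [GZ2, Lemma 2.1]. Lemma 2(a) is in the spirit of Mustață's summation theorem [Mu] and of the additive decompositions that Takakura [T] obtains by Skoda's method.

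## 2. A cut-off lemma

Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain. Integrals are taken with respect to Lebesgue measure, and psh functions are not identically $-\infty$. For $W$ psh on $\Omega$, put
$$L^2(W)=\Big\{f:\int_\Omega|f|^2e^{-W}<\infty\Big\},\qquad A(W)=L^2(W)\cap\mathcal O(\Omega).$$
Since $W$ is locally bounded above, $L^2(W)\subset L^2_{\rm loc}(\Omega)$. We use two textbook facts.

**(R) Removing a hypersurface.** Let $Z$ be the zero set of a nonzero holomorphic function on $\Omega$. Then $\Omega\setminus Z$ is pseudoconvex, and every holomorphic function on $\Omega\setminus Z$ that lies in $L^2_{\rm loc}(\Omega)$ extends holomorphically to $\Omega$.

**(H) Hörmander's estimate** ([H], in the formulation of [D, §§4–5]). Let $U\subset\mathbb C^n$ be a bounded pseudoconvex domain. Let $\Phi$ and $\gamma$ be psh on $U$, with $\gamma$ smooth. Let $\eta$ be a smooth $\bar\partial$-closed $(0,1)$-form such that $i\bar\eta\wedge\eta\le H\,i\partial\bar\partial\gamma$ for a continuous function $H\ge0$. Then $\bar\partial v=\eta$ has a solution with
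$$\int_U|v|^2e^{-\Phi-\gamma}\le\int_UHe^{-\Phi-\gamma},$$
provided the right side is finite.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $0\le\chi'\le2$.

**Lemma 1.** *Let $\sigma,\tau,\Phi$ be psh on $\Omega$, with $\sigma$ and $\tau$ smooth outside a set $Z$ as in (R). Put*
$$\theta=\chi(\sigma-\tau),\qquad W=\Phi+\max(\sigma,\tau).$$
*For $f\in\mathcal O(\Omega)$ there is a function $v$ such that $\theta f-v\in\mathcal O(\Omega)$ and*
$$\int_\Omega|v|^2e^{-W}\le6\int_{\{0<\sigma-\tau<1\}}|f|^2e^{-W},\tag{1}$$
*provided the right side is finite.*

*Proof.* On $U=\Omega\setminus Z$ put
$$s=\sigma-\tau,\qquad\gamma=\tau+\int_0^s\chi(r)\,dr.$$
Then $\max(\sigma,\tau)-1\le\gamma\le\max(\sigma,\tau)$, and
$$i\partial\bar\partial\gamma=\theta\,i\partial\bar\partial\sigma+(1-\theta)\,i\partial\bar\partial\tau+\chi'(s)\,i\partial s\wedge\bar\partial s\ \ge\ \chi'(s)\,i\partial s\wedge\bar\partial s.\tag{2}$$
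So (H) applies to $\eta=\bar\partial(\theta f)=f\chi'(s)\bar\partial s$ with $H=\chi'(s)|f|^2$. It gives $v$ with $\bar\partial v=\bar\partial(\theta f)$ on $U$ and
$$\int_U|v|^2e^{-W}\le\int_U|v|^2e^{-\Phi-\gamma}\le\int_U\chi'(s)|f|^2e^{-\Phi-\gamma}\le2e\int_{\{0<s<1\}}|f|^2e^{-W}.$$
This proves (1), as $2e<6$. The function $\theta f-v$ is holomorphic on $U$ and lies in $L^2_{\rm loc}(\Omega)$, so it extends by (R). ∎

## 3. Splitting off the last generator

Let $p\ge2$ and $g_1,\dots,g_p\in\mathcal O(\Omega)$, with $g_1\not\equiv0$. Put
$$\alpha=\log\left(|g_1|^2+\dots+|g_{p-1}|^2\right),\qquad\beta=\log|g_p|^2,$$
so that $e^\varphi=e^\alpha+e^\beta$. In this section we assume that
$$\psi=\psi_0+\varepsilon\varphi\quad\text{with $\psi_0$ psh and $\varepsilon>0$.}\tag{3}$$
For real $t\ge0$ define
$$E_t=A(t\varphi+\psi),\qquad B_t=A(t\alpha+\psi),\qquad C_t=A(t\alpha+\varphi+\psi).$$
Since $\alpha\le\varphi$ and $\beta\le\varphi$, we have
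$$B_t\subset E_t,\qquad C_t\subset E_{t+1},\qquad g_pB_t\subset C_t.\tag{4}$$

**Lemma 2.** *Let $t\ge0$.*

*(a) Every $f\in E_{t+1}$ can be written as $f=F+g_ph$ with $F\in C_t$ and $h\in E_t$.*

*(b) If $b\in E_t$ and $g_pb\in C_t$, then $b\in B_t$.*

*Proof.* If $g_p\equiv0$, then $\alpha=\varphi$ and both claims are trivial. Assume $g_p\not\equiv0$.

(a) We use Lemma 1 with
$$\sigma=\varepsilon\alpha,\qquad\tau=\varepsilon\beta,\qquad\Phi=t\alpha+\beta+\psi_0,\qquad Z=\{g_1g_p=0\}.$$
Write $\sim$ between functions whose difference is bounded off $Z$. From $e^\varphi=e^\alpha+e^\beta$ we get:

- $\max(\alpha,\beta)\sim\varphi$, and hence $W\sim t\alpha+\beta+\psi$;
- $\alpha\sim\varphi$ on the set $P=\{\alpha>\beta\}$, outside which $\theta=0$;
- $\beta\sim\varphi$ on the set $Q=\{\alpha<\beta+1/\varepsilon\}$, outside which $\theta=1$.

The right side of (1) is an integral over $P\cap Q$, where $W\sim(t+1)\varphi+\psi$. It is therefore finite, and we obtain $v\in L^2(t\alpha+\beta+\psi)$ such that $F=\theta f-v$ is holomorphic.

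The comparisons on $P$ and $Q$ also give
$$\theta f\in L^2(t\alpha+\varphi+\psi),\qquad(1-\theta)f\in L^2(t\varphi+\beta+\psi).$$
The function $v$ lies in both of these spaces, because $\alpha,\beta\le\varphi$. Hence $F\in C_t$, and
$$f-F=(1-\theta)f+v\in L^2(t\varphi+\beta+\psi).$$
The last statement says that $h=(f-F)/g_p$ lies in $L^2(t\varphi+\psi)$. By (R), $h$ is holomorphic on $\Omega$, so $h\in E_t$.

(b) At each point, $e^\varphi\le2e^\alpha$ or $e^\varphi\le2|g_p|^2$. Therefore, almost everywhere,
$$|b|^2e^{-t\alpha}\le2^t|b|^2e^{-t\varphi}+2|g_pb|^2e^{-t\alpha-\varphi}.$$
Multiply by $e^{-\psi}$ and integrate. ∎

## 4. The induction

Let $g=(g_1,\dots,g_p)\in\mathcal O(\Omega)^p$ be nonzero, and let $\psi$ be psh on $\Omega$. Write $K(g,q,\psi)$ for the complex $0\to K_p\to\dots\to K_0\to0$ with differential $\delta$ and terms
$$K_m=\Lambda^m\mathbb C^p\otimes A\big((q-m)\varphi+\psi\big).$$
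The differential maps $K_m$ into $K_{m-1}$ because $|g_j|^2\le e^\varphi$.

**Theorem B.** *The complex $K(g,q,\psi)$ is exact for every real $q>p$ and every psh $\psi$.*

*Proof.* We use induction on $p$, for all $q$ and $\psi$ at once. Reorder the generators so that $g_1\not\equiv0$. Then $\delta$ is injective on $K_p$. If $p=1$ and $f\in K_0$, then $f/g_1\in A((q-1)\varphi+\psi)$ by (R). This settles the case $p=1$.

Let $p\ge2$. Choose $0<\varepsilon<q-p$ and replace $(q,\psi)$ by $(q-\varepsilon,\psi+\varepsilon\varphi)$. The complex $K$ does not change, we still have $q>p$, and now (3) holds.

Put $g'=(g_1,\dots,g_{p-1})$ and $V=\operatorname{span}(e_1,\dots,e_{p-1})$. By induction, the following two complexes are exact:
$$K'=K(g',q-1,\psi),\qquad K'_k=\Lambda^kV\otimes B_{q-1-k},$$
$$K''=K(g',q-1,\varphi+\psi),\qquad K''_k=\Lambda^kV\otimes C_{q-1-k}.$$
By (4), $K''$ is a subcomplex of $K$. It therefore suffices to move each cycle of $K$ into $K''$ by adding boundaries.

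Let $u\in K_m$ be a cycle, with $0\le m\le p-1$, and put $t=q-m-1>0$. Write
$$u=a+e_p\wedge b,\qquad a\in\Lambda^mV\otimes E_{t+1},\quad b\in\Lambda^{m-1}V\otimes E_{t+1},$$
where $b=0$ if $m=0$. For $h\in\Lambda^mV\otimes E_t$, we have $e_p\wedge h\in K_{m+1}$ and
$$\delta(e_p\wedge h)=g_ph-e_p\wedge\delta h.\tag{5}$$

*Step 1: improve $a$.* Apply Lemma 2(a) to each coefficient of $a$, and subtract the corresponding boundary (5) from $u$. We may thus assume that $a$ has coefficients in $C_t$.

*Step 2: remove $b$.* If $m=0$, we already have $u\in K''_0$. Otherwise, the equation $\delta u=0$ says that
$$\delta b=0,\qquad g_pb=-\delta a.$$
Since $|g_j|^2\le e^\alpha$ for $j<p$, the coefficients of $\delta a$ lie in $C_{t+1}$. By Lemma 2(b), those of $b$ lie in $B_{t+1}$. So $b$ is a cycle in $K'_{m-1}$, and $b=\delta w$ for some $w\in K'_m=\Lambda^mV\otimes B_t$. By (4) and (5), $e_p\wedge w\in K_{m+1}$ and
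$$u+\delta(e_p\wedge w)=a+g_pw\in\Lambda^mV\otimes C_t=K''_m.$$
This cycle is a boundary because $K''$ is exact. Hence $u$ is a boundary. ∎

**Proof of Theorem A for $q>p$.** Exactness is checked on stalks. Trivialize $L$ and $M$ near $x\in X$. A cycle in $(S_m)_x$ is represented, on a small coordinate ball $\Omega$ around $x$, by a cycle of $K(g,q,\psi)$. By Theorem B it is a boundary. ∎

This completes the proof of Kim's theorem.

**Remark.** The $K_m$ are Hilbert spaces and $\delta$ is bounded. By the open mapping theorem, every cycle $u$ in Theorem B equals $\delta y$ with $\|y\|\le c\|u\|$, where $c$ is independent of $u$. We do not recover the explicit constants of Skoda and Ji, or their dimension-dependent exponents when $p>n+1$. Neither is part of Kim's theorem.

## 5. The endpoint $q=p$

The next lemma is a case of the strong openness theorem [GZ1]. We derive it from Lemma 1. The strategy of approximating a germ and then using the closedness of ideals is familiar from proofs of that theorem; compare [GZ2] and [C].

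**Lemma 3.** *Let $\Psi$ be psh near $x$, and let $f\in\mathcal J(\Psi)_x$. Then $f\in\mathcal J(\Psi+\varepsilon\varphi)_x$ for all sufficiently small $\varepsilon>0$.*

*Proof.* Choose a small ball $\Omega$ around $x$ on which $f\in A(\Psi)$. After subtracting constants, we may assume $\varphi\le0$ and $\Psi\le0$ on $\Omega$. The ideals $\mathcal J(\Psi+\varepsilon\varphi)_x$ increase as $\varepsilon\downarrow0$. Their union $I$ is an ideal of $\mathcal O_x$, and we must show that $f\in I$.

Apply Lemma 1 with $\sigma=\varepsilon\varphi$, $\tau=-2$ and $\Phi=\Psi+\varepsilon\varphi$. The cut-off is $\theta_\varepsilon=\chi(\varepsilon\varphi+2)$. We have $W\le\Psi+\varepsilon\varphi\le0$ everywhere, and $W\ge\Psi-4$ on $\{-2<\varepsilon\varphi<-1\}$. So we obtain holomorphic functions $F_\varepsilon=\theta_\varepsilon f-v_\varepsilon$ with
$$\int_\Omega|v_\varepsilon|^2\le\int_\Omega|v_\varepsilon|^2e^{-\Psi-\varepsilon\varphi}\le6e^4\int_{\{\varphi<-1/\varepsilon\}}|f|^2e^{-\Psi}.\tag{6}$$
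Where $\theta_\varepsilon\ne0$ we have $\varepsilon\varphi>-2$, so $\theta_\varepsilon f\in L^2(\Psi+\varepsilon\varphi)$. Together with (6), this shows that the germ of $F_\varepsilon$ lies in $I$.

As $\varepsilon\to0$, the right side of (6) tends to $0$, and $\theta_\varepsilon\to1$ almost everywhere. Hence $F_\varepsilon\to f$ in $L^2(\Omega)$, and so all Taylor coefficients at $x$ converge.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_x$. For each $N$, the image of $I$ in the finite-dimensional space $\mathcal O_x/\mathfrak m^N$ is a linear subspace, hence closed. Therefore $f\in\bigcap_N(I+\mathfrak m^N)$. Since $\mathcal O_x$ is a Noetherian local ring, this intersection equals $I$ by Krull's intersection theorem. ∎

**Proof of Theorem A for $q=p$.** The map $\delta$ is injective on $S_p$. Let $u\in(S_m)_x$ be a cycle with $m<p$. By Lemma 3, its finitely many coefficients lie in $\mathcal J((p+\varepsilon-m)\varphi+\psi)_x$ for some $\varepsilon>0$. Apply Theorem B with $q=p+\varepsilon$ on a small ball around $x$. It gives $u=\delta y$, where the coefficients of $y$ lie in
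$$\mathcal J\big((p+\varepsilon-m-1)\varphi+\psi\big)_x\subset\mathcal J\big((p-m-1)\varphi+\psi\big)_x.$$
Thus $y\in(S_{m+1})_x$. ∎
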